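\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumerate}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathscr Q}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Jl}{J_{\mathrm{loc}}}
\newcommand{\Je}{J_{\mathrm{ess}}}
\newcommand{\tS}{\widetilde S}

\begin{document}

\title{\bf\Large Exact Almost Diagonal Conditions for
Besov--Triebel--Lizorkin-Type Spaces with Matrix $A_\infty$ Weights
\footnotetext{2020 {\it Mathematics Subject Classification}.
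Primary 46E35; Secondary 47A56, 42B25, 42B35.\endgraf
{\it Key words and phrases.} matrix weight, Besov-type space,
Triebel--Lizorkin-type space, almost diagonal operator, reducing operator,
spectral radius.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small{\bf Abstract}\quad
Bu, Hyt\"onen, Yang, and Yuan found conditions on $(D,E,F)$ that suffice for all
$(D,E,F)$-almost diagonal operators to be bounded on the Besov-type and
Triebel--Lizorkin-type sequence spaces $\dot a^{s,\tau}_{p,q}(W)$ with a matrix
weight $W\in A_{p,\infty}$. We obtain necessary and sufficient conditions, for
each individual weight and all $s,\tau,p,q$, endpoints included. We also find the
optimal bounds in terms of the upper and lower dimensions of $W$. Even without a
weight, the necessity settles the previously open range $q<\min\{1,p\}$.}
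\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Almost diagonal matrices have served as the discrete model for operators on Besov
and Triebel--Lizorkin spaces since the work of Frazier and Jawerth \cite{FJ}. Such
a matrix is indexed by dyadic cubes. It decays at a rate $D$ in their distance and
at rates $E$ and $F$ in the two directions of a change of scale. These rates
govern the decay, smoothness, and cancellation that one has to demand of
molecules. On the unweighted sequence spaces $\dot b^s_{p,q}$ and $\dot f^s_{p,q}$,
boundedness holds if
\begin{equation}\label{FJ}
D>J,\qquad E>\frac n2+s,\qquad F>J-\frac n2-s,
\end{equation}
where $J:=n/\min\{1,p\}$ and $J:=n/\min\{1,p,q\}$, respectively.

Versions with matrix weights were proved by Roudenko \cite{Ro} and by Frazier and
Roudenko \cite{FR04,FR21}. Bu, Hyt\"onen, Yang, and Yuan \cite{II} showed that
\eqref{FJ} itself suffices for $A_p$-matrix weights. They also proved its
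sharpness, except for Triebel--Lizorkin spaces with $q<\min\{1,p\}$. In
\cite[Theorem 4.5]{BHYY}, they treated Volberg's larger class $A_{p,\infty}$
\cite{V} and the spaces $\dot a^{s,\tau}_{p,q}(W)$ with a Morrey index $\tau$. For
$\tau<1/p$, their sufficient conditions read
\begin{equation}\label{old}
D>J+\frac{d_2}p+n\widehat\tau,\qquad E>\frac n2+s+n\widehat\tau,\qquad
F>J+\frac{d_2}p-\frac n2-s,
\end{equation}
where $d_1$ and $d_2$ are the lower and upper dimensions of $W$ and
\begin{equation*}
\widehat\tau:=\Big(\tau-\frac1p+\frac{d_1}{np}\Big)_+.
\end{equation*}
A power weight shows that the term $d_2/p$ is needed when $\tau=0$ and $p\le1$
(and $q\ge p$ in the Triebel--Lizorkin case). For $p>1$, however, \eqref{old} does
not recover the $A_p$ result. Recently, Bu, Feng, Xue, Yang, and Yuan \cite{BFXYY}
gave a sufficient condition for anisotropic Besov spaces with $\tau=0$ in terms of
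a critical rescaling index, and proved that it is sharp for power weights. See
\cite{BCHYY,HLYY} for multi-parameter and operator-valued extensions of the theory.

Our first aim is to describe \emph{all} admissible triples $(D,E,F)$, for every
fixed $W\in A_{p,\infty}$ and all $s,\tau,p,q$. The answer is Theorem \ref{main}.
It is simplest when $\tau=0$. Let $A_Q$ be the reducing operators of $W$, let
$\ch^k(Q)$ be the $k$th dyadic generation below $Q$, and set
\begin{equation}\label{Jp}
J_p(W):=\frac np+\lim_{k\to\infty}\frac1k\log_2\sup_Q
\Big\|\big\{\|A_QA_R^{-1}\|\big\}_{R\in\ch^k(Q)}\Big\|_{\ell^{p'}}.
\end{equation}
Then \eqref{FJ} is necessary and sufficient once $J$ is replaced by
\[
J_p(W)\ \text{ for }\dot b^s_{p,q}(W),\qquad
\max\Big\{J_p(W),\frac nq\Big\}\ \text{ for }\dot f^s_{p,q}(W).
\]
For $\tau>0$, the index \eqref{Jp} splits into a local and an essential index, and
a testing condition on $D$ appears. Our second aim is to find the best bounds that
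depend on $W$ only through $d_1$ and $d_2$. They are given in Theorem \ref{dim},
and in several ranges they are smaller than those in \eqref{old}.

We reduce the problem, without loss, to three positive matrices on an unweighted
space. Two of them lead to spectral radii, which we compute. The stopping time
rests on a lemma of Volberg \cite{V}. The separation of a local from an essential
part is modeled on the Doeblin--Fortet argument for transfer operators (see
\cite{He}). The lower bound $n/q$ is in the spirit of the random examples of
Christ and Seeger \cite{CS}. The testing quantities are discrete relatives of the
Muckenhoupt condition for Morrey spaces in \cite{DR}.

Section \ref{s2} collects facts on matrix weights, and Section \ref{s3} contains
the reduction to positive matrices. In Section \ref{s4} we state and prove the
main theorem. Section \ref{s5} gives the bounds in terms of dimensions and
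compares the results with earlier ones.

We close with notation. Let $\Q$ be the set of dyadic cubes of $\mathbb R^n$. A
cube $Q\in\Q$ has edge length $\ell(Q)=2^{-j_Q}$, \emph{level} $j_Q$, lower left
corner $x_Q$, and $k$th ancestor $Q^{(k)}$. We write $\Q_j$ for the cubes of level
$j$, $\Q(P)$ for the dyadic cubes contained in $P$, and
$\ch^k(P):=\Q(P)\cap\Q_{j_P+k}$. We put $p':=p/(p-1)$ if $p>1$ and $p':=\infty$ if
$p\le1$. The symbols $\wedge$ and $\vee$ stand for minimum and maximum.
Inequalities between sequences or matrices are entrywise, and $\one_\G$ denotes
both the indicator of $\G\subset\Q$ and multiplication by it. Constants in
$\lesssim$ and $\sim$ may depend on $W$ and on the fixed exponents. Throughout,
$s\in\mathbb R$, $\tau\in[0,\infty)$, $p\in(0,\infty)$, $q\in(0,\infty]$, and
$r:=\min\{1,p,q\}$.

\section{Background on Matrix Weights}\label{s2}

A \emph{matrix weight} is a locally integrable function
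$W:\mathbb R^n\to M_m(\mathbb C)$ that is positive definite almost everywhere. For
each cube $Q$, fix a \emph{reducing operator}, that is, a positive definite matrix
$A_Q$ with $|A_Q\vec z|^p\sim\fint_Q|W^{1/p}\vec z|^p$ for all
$\vec z\in\mathbb C^m$. Set
\[
\omega_{Q,R}:=\|A_QA_R^{-1}\|,\qquad\text{so that}\qquad
\omega_{Q,R}\le\omega_{Q,P}\,\omega_{P,R}.
\]

\begin{definition}
For cubes $Q$ and $R$, let
\[
\mathcal A(Q,R):=\exp\Big(\fint_R\log\Big(\fint_Q
\|W^{\frac1p}(x)W^{-\frac1p}(y)\|^p\,dx\Big)\,dy\Big),
\]
understood as $\infty$ if the positive part of the logarithm is not integrable.
Then $W\in A_{p,\infty}$ means that $\sup_Q\mathcal A(Q,Q)<\infty$. The
\emph{lower dimension} $d_1$ of $W$ is the infimum of all $d$ such that
$\mathcal A(Q,\lambda Q)\lesssim\lambda^d$ for all $Q$ and $\lambda\ge1$. The
\emph{upper dimension} $d_2$ is defined likewise with $\mathcal A(\lambda Q,Q)$.
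\end{definition}

From now on, $W\in A_{p,\infty}$. The next lemma gathers \cite[Lemmas 2.4, 2.10,
2.17, 2.18 and Proposition 2.9]{BHYY}; part (ii) is \cite[Lemma 3.1]{V}.

\begin{lemma}\label{known}
One has $d_1\in[0,n)$ and $d_2\in[0,\infty)$, and the following hold.
\begin{enumerate}[\rm(i)]
\item For every cube $Q$ and every matrix $M$,
$\|A_QM\|^p\sim\fint_Q\|W^{1/p}M\|^p$ and
$\|A_Q^{-1}M\|\sim\exp\fint_Q\log\|W^{-1/p}M\|$.
\item If $t>0$ and $Q_i\subset Q$ are disjoint cubes with
$\omega_{Q,Q_i}^p\ge e^t$, then $\sum_i|Q_i|\lesssim|Q|/t$.
\item Let $e_1>d_1$ and $e_2>d_2$. If the cubes $Q,R$ are dyadic or intersect, then
\[
\omega_{Q,R}^p\lesssim\max\Big\{\Big[\frac{\ell(R)}{\ell(Q)}\Big]^{e_1},
\Big[\frac{\ell(Q)}{\ell(R)}\Big]^{e_2}\Big\}
\Big[1+\frac{|x_Q-x_R|}{\ell(Q)\vee\ell(R)}\Big]^{e_1+e_2}.
\]
\end{enumerate}
\end{lemma}

By (i), $\mathcal A(Q,R)\sim\omega_{Q,R}^p$. By (iii), this quantity changes by a
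bounded factor if either cube is replaced by an intersecting cube of comparable
size. Therefore
\begin{equation}\label{d1}
d_1=\inf\{d:\ \omega_{R,Q}^p\lesssim2^{kd}\text{ for all }k\ge0,\ Q\in\Q,\
R\in\ch^k(Q)\},
\end{equation}
and $d_2$ is given by the same formula with $\omega_{Q,R}$.

Given $\Lambda>1$ and $P\in\Q$, let $\mathcal S(P)$ consist of the maximal
$Q\in\Q(P)$ with $\omega_{P,Q}\vee\omega_{Q,P}>\Lambda$, and put
$\Omega_P:=P\setminus\bigcup\mathcal S(P)$. Let $\mathcal F(P)$ be the smallest
family that contains $P$ and includes $\mathcal S(I)$ for each of its members $I$.
The sets $\Omega_I$, $I\in\mathcal F(P)$, are pairwise disjoint.

\begin{lemma}\label{stop}
For a sufficiently large $\Lambda$, which we fix, and all $P\in\Q$:
\begin{enumerate}[\rm(i)]
\item $|\Omega_P|\ge|P|/2$, and $\Lambda^{-2}\le\omega_{Q,R}\le\Lambda^2$ whenever
$Q,R\in\Q(P)$ both meet $\Omega_P$.
\item If $R\subset Q\subset P$ are dyadic and $\omega_{Q,R}>\Lambda^2$, then there
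are $I,I'\in\mathcal F(P)$ with $R\subset I'\subset I\subset Q$ and
$\omega_{Q,R}\lesssim\omega_{I,I'}$.
\item The family
$\mathcal B_k:=\{Q:\ \omega_{Q,R}>\Lambda^2\text{ for some }R\in\ch^k(Q)\}$
satisfies $\sum_{Q\in\mathcal B_k\cap\Q(P)}|Q|\le C_k|P|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{known}(i),
\[
\sum_{Q\in\mathcal S(P)}|Q|\,\omega_{Q,P}^p\lesssim\int_P\|W^{1/p}A_P^{-1}\|^p\sim|P|.
\]
Together with Lemma \ref{known}(ii), this gives $|\Omega_P|\ge|P|/2$ for large
$\Lambda$. A cube $Q\in\Q(P)$ that lies in no cube of $\mathcal S(P)$ satisfies
$\omega_{P,Q}\vee\omega_{Q,P}\le\Lambda$. This proves (i). It also shows that
$\omega_{Q,Q'}\le\Lambda^2$ if $\pi Q=\pi Q'$, where $\pi Q$ is the smallest cube
of $\mathcal F(P)$ containing $Q$.

In (ii) we thus have $I':=\pi R\subsetneq Q$. Let $I$ be the largest cube of
$\mathcal F(P)$ with $R\subset I\subsetneq Q$. Then $\pi I^{(1)}=\pi Q$, so
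\[
\omega_{Q,R}\le\omega_{Q,I^{(1)}}\,\omega_{I^{(1)},I}\,\omega_{I,I'}\,\omega_{I',R}
\lesssim\omega_{I,I'}.
\]
By (ii), each $Q\in\mathcal B_k\cap\Q(P)$ equals $I^{(a)}$ for some
$I\in\mathcal F(P)$ and $a\le k$. Since $\sum_{I\in\mathcal F(P)}|I|\le2|P|$,
part (iii) follows.
\end{proof}

\section{Matrix-Weighted Sequence Spaces}\label{s3}

\subsection{Preliminaries for Sequence Spaces}

The symbol $LA$ means $\ell^qL^p$ in the Besov case $a=b$ and $L^p\ell^q$ in the
Triebel--Lizorkin case $a=f$. For a scalar or vector sequence $\{u_Q\}_{Q\in\Q}$,
let $u_j:=\sum_{Q\in\Q_j}u_Q\one_Q$.

\begin{definition}
The space $\dot a^{s,\tau}_{p,q}(W)$ consists of all
$\vec t=\{\vec t_Q\}_{Q\in\Q}\subset\mathbb C^m$ with finite quasi-norm
\[
\sup_{P\in\Q}|P|^{-\tau}\Big\|\big\{2^{j(s+\frac n2)}\one_P
|W^{\frac1p}\vec t_j|\big\}_{j\ge j_P}\Big\|_{LA}.
\]
As in \cite{BHYY}, it is \emph{supercritical} if $\tau>\frac1p$ or
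$(\tau,q)=(\frac1p,\infty)$, \emph{critical} if $a=f$, $\tau=\frac1p$, and
$q<\infty$, and \emph{subcritical} otherwise.
\end{definition}

\begin{definition}
A scalar matrix $B=\{b_{Q,R}\}_{Q,R\in\Q}$ is \emph{$(D,E,F)$-almost diagonal} if
\[
|b_{Q,R}|\lesssim B^{DEF}_{Q,R}:=\Big[1+\frac{|x_Q-x_R|}{\ell(Q)\vee\ell(R)}\Big]^{-D}
\begin{cases}[\ell(Q)/\ell(R)]^E&\text{if }\ell(Q)\le\ell(R),\\
[\ell(R)/\ell(Q)]^F&\text{if }\ell(R)<\ell(Q).\end{cases}
\]
Boundedness of $B$ on a space includes the absolute convergence of
$(B\vec t)_Q:=\sum_Rb_{Q,R}\vec t_R$ for every $\vec t$ in that space.
\end{definition}

Multiplying $\vec t_Q$ by $\ell(Q)^{-s-n/2}$ changes $s$ to $-n/2$ and $(D,E,F)$
to $(D,E-s-\frac n2,F+s+\frac n2)$. \emph{In all proofs, and in the rest of this
section, we therefore take $s=-n/2$.}

For scalar sequences, write
\[
\|u\|_{LA}:=\|\{u_j\}_{j\in\mathbb Z}\|_{LA},\qquad
\|u\|_P:=\|\one_{\Q(P)}u\|_{LA},\qquad
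\|u\|:=\sup_{P\in\Q}|P|^{-\tau}\|u\|_P.
\]
Let $Y$ be the unweighted space with the quasi-norm $\|\cdot\|$, whose $r$th power
is subadditive. If $\tau=0$, then $\|u\|\sim\|u\|_{LA}$. With
\[
\nu_Q:=|Q|^{\tau-\frac1p},
\]
we always have $|u_Q|\le\nu_Q\|u\|$ and $\|\nu_Q\one_{\{Q\}}\|=1$. In the
supercritical case $\|\nu\|<\infty$, and hence $\|u\|\sim\sup_Q|u_Q|/\nu_Q$.

Put $u^\Omega_j:=\sum_{Q\in\Q_j}u_Q\one_{\Omega_Q}$. We use three known
equivalences:
\begin{align}
\|\vec t\,\|_{\dot a^{-n/2,\tau}_{p,q}(W)}&\sim\|\{|A_Q\vec t_Q|\}_Q\|,\label{avg}\\
\|u\|_{LA}&\sim\|\{u_j^\Omega\}_j\|_{LA},\label{major}\\
\|u\|^q&\sim\sup_P\frac1{|P|}\sum_{Q\in\Q(P)}|Q||u_Q|^q
\quad\text{in the critical case}.\label{crit}
\end{align}
These are \cite[Theorem 4.10]{BHYY}, \cite[Proposition 2.7]{FJ} (trivial for
$a=b$), and \cite[Corollary 5.7]{FJ}, respectively.

\subsection{Reduction to Positive Matrices}

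For a nonnegative matrix $K$, let $K^\omega:=\{K_{Q,R}\,\omega_{Q,R}\}_{Q,R}$ and
$[K]:=\|K^\omega\|_{Y\to Y}$. Since $(K_1K_2)^\omega\le K_1^\omega K_2^\omega$, we
have $[K_1K_2]\le[K_1][K_2]$. If $[K]<\infty$, we may thus define
\[
\rho(K):=\lim_{k\to\infty}\frac1k\log_2[K^k]=\inf_{k\ge1}\frac1k\log_2[K^k].
\]
The ``if'' part of the next lemma is the reduction used in \cite{FR21}. The point
here is that it can be reversed.

\begin{lemma}\label{scalar}
Let $X_1,X_2$ be two of the weighted spaces, with the same $p$ and $W$, and let
$Y_1,Y_2$ be their unweighted versions. All matrices $B$ with
$|b_{Q,R}|\le K_{Q,R}$ are bounded from $X_1$ to $X_2$ if and only if $K^\omega$
is bounded from $Y_1$ to $Y_2$. The supremum of their norms is comparable to the
norm of $K^\omega$.
\end{lemma}

\begin{proof}
If $u_R:=|A_R\vec t_R|$, then $\sum_R|b_{Q,R}A_Q\vec t_R|\le(K^\omega u)_Q$, and
\eqref{avg} gives one direction. Conversely, let $\alpha,\beta\in\{1,\dots,m\}$.
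Choose $b_{Q,R}$ of modulus $K_{Q,R}$ such that
$b_{Q,R}(A_QA_R^{-1})_{\alpha\beta}\ge0$. Given $u\ge0$, put
$\vec t_R:=u_RA_R^{-1}\vec e_\beta$. The $\alpha$th coordinate of
$A_Q(B\vec t)_Q$ is then $\sum_RK_{Q,R}|(A_QA_R^{-1})_{\alpha\beta}|u_R$. Apply
\eqref{avg} and sum over the $m^2$ pairs $(\alpha,\beta)$.
\end{proof}

We need four matrices, whose unlisted entries are zero:
\begin{gather*}
S_{Q,R}=U_{R,Q}:=1\quad\text{if }R\in\ch^1(Q),\qquad
N_{Q,R}:=1\quad\text{if }j_Q=j_R\text{ and }R\subset3Q,\\
T_{Q,R}:=[1+|x_Q-x_R|/\ell(Q)]^{-D}\quad\text{if }j_Q=j_R.
\end{gather*}
We abbreviate $S_k:=(S^k)^\omega$ and $U_k:=(U^k)^\omega$.

\begin{lemma}\label{basic}
\begin{enumerate}[\rm(i)]
\item $\|U_ku\|_{LA}\lesssim\|u\|_{LA}$ uniformly in $k$, and
$\|\sum_{k\ge0}U_ku\|_{L^p\ell^\infty}\lesssim\|u\|_{L^p\ell^1}$.
\item If $\lambda>n/r$, then $\|S^ku\|_{LA}\lesssim2^{k\lambda}\|u\|_{LA}$.
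Moreover, $[S]$ and $[N]$ are finite.
\item $[U]<\infty$ and $\rho(U)=n\widehat\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $|B|\le U^k$, then $|W^{1/p}(B\vec t)_j|\le|W^{1/p}\vec t_{j-k}|$. If
$|B|\le\sum_kU^k$, then $|W^{1/p}(B\vec t)_j|\le\sum_i|W^{1/p}\vec t_i|$. Now use
Lemma \ref{scalar} with $\tau=0$.

(ii) Let $\theta:=n/\lambda<r$ and let $\mathcal M$ be the Hardy--Littlewood
maximal operator. Then
\[
|(S^ku)_j|^\theta\lesssim2^{kn}\mathcal M(|u_{j+k}|^\theta),\qquad
|(Nu)_j|^\theta\lesssim\mathcal M(|u_j|^\theta),
\]
and the Fefferman--Stein inequality \cite{FS} gives the bounds in $LA$. We also
have $S^\omega\lesssim S$ and $N^\omega\lesssim N$. Finally, the entries of $Su$
and $Nu$ on $\Q(P)$ involve only cubes of level at least $j_P$ inside $3P$.

(iii) For $u\ge0$,
\[
\one_{\Q(P)}U_ku\le U_k(\one_{\Q(P)}u)+
\sum_{l=1}^k\omega_{P,P^{(l)}}\,u_{P^{(l)}}\,U_{k-l}\one_{\{P\}}.
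\]
By (i), the $l$th term has $LA$ quasi-norm at most
$C\omega_{P,P^{(l)}}2^{ln(\tau-1/p)}|P|^\tau\|u\|$. So \eqref{d1} gives
$[U]<\infty$ and $\rho(U)\le n\widehat\tau$. Conversely, test $U_k$ on
$\nu_Q\one_{\{Q\}}$. The quasi-norm on $Q$ gives $[U^k]\gtrsim1$, by Lemma
\ref{stop}(i). The entry at $R\in\ch^k(Q)$ gives
$[U^k]\ge2^{kn(\tau-1/p)}\omega_{R,Q}$. By \eqref{d1},
$\rho(U)\ge n\widehat\tau$.
\end{proof}

\begin{proposition}\label{split}
All $(D,E,F)$-almost diagonal matrices are bounded on
$\dot a^{-n/2,\tau}_{p,q}(W)$ if and only if $E>n\widehat\tau$, $F>\rho(S)$, and
$[T]<\infty$.
\end{proposition}

\begin{proof}
By Lemma \ref{scalar}, the property in question is $[B^{DEF}]<\infty$. The
conditions suffice because
\[
B^{DEF}\lesssim\sum_{k\ge0}\big(2^{-kE}U^kT+2^{-kF}TS^k\big).
\]
Conversely, $B^{DEF}\ge T$ and $B^{DEF}\gtrsim K:=\sum_{k\ge0}2^{-kF}S^k$. Since
$K^2\ge(k+1)2^{-kF}S^k$, we obtain
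\[
(k+1)2^{k(\rho(S)-F)}\le(k+1)2^{-kF}[S^k]\le[K]^2<\infty
\]
for all $k$. This forces $F>\rho(S)$. In the same way, $E>\rho(U)$.
\end{proof}

\section{Almost Diagonal Operators}\label{s4}

\subsection{The Characterization}

We first define the indices in the main theorem. For a nonnegative sequence $v$ on
$\Q_j$, or on a subset of it, let
\[
\|v\|_*:=\sup\Big\{\sum_{R}v_R\mu_R:\ \mu\ge0,\
\sum_{R\in\ch^l(P)}\mu_R^p\le2^{ln\tau p}\text{ for all }l\ge0,\ P\in\Q_{j-l}\Big\}.
\]
This is the norm dual to a discrete Morrey quasi-norm. It is the $\ell^1$ norm if
$\tau\ge1/p$. If $\tau=0$ and $v$ lives inside one dyadic cube, it is the
$\ell^{p'}$ norm. For $Q\in\Q$ and $k\ge0$, set
\begin{align*}
g_k(Q)&:=2^{\frac{kn}p}\big\|\{\omega_{Q,R}\}_{R\in\ch^k(Q)}\big\|_{\ell^{p'}},\\
\sigma_k(Q)&:=2^{kn(\frac1p-\tau)}\big\|\{\omega_{Q,R}\}_{R\in\ch^k(Q)}\big\|_*,\\
H_k(Q)&:=2^{kn(\frac1p-\tau)}\Big\|\Big\{\Big[1+\frac{|x_Q-x_R|}{\ell(Q)}\Big]^{-D}
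\omega_{Q,R}\Big\}_{R\in\Q_{j_Q+k}}\Big\|_*.
\end{align*}
H\"older's inequality gives $\sigma_k\le g_k$, with equality if $\tau=0$.

\begin{definition}
Let the space be subcritical. Put $q_*:=q$ if $a=b$ and $q_*:=p$ if $a=f$. A
family $\G\subset\Q$ is \emph{thin} if
\[
\sup_{P\in\Q}\Big\|\Big\{2^{-kn\tau}\big[\#(\G\cap\ch^k(P))\big]^{\frac1p}
\Big\}_{k\ge0}\Big\|_{\ell^{q_*}}<\infty.
\]
Let $g_k^*$ be the infimum of all $\lambda$ such that $\{Q:\ g_k(Q)>\lambda\}$ is
thin.
\end{definition}

\begin{definition}
The \emph{local index} and, in the subcritical case, the \emph{essential index} of
$W$ are
\[
\Jl:=\limsup_{k\to\infty}\frac1k\log_2\sup_{Q\in\Q}\sigma_k(Q),\qquad
\Je:=\inf_{k\ge1}\frac1k\log_2g_k^*.
\]
Moreover,
\[
J_W:=\begin{cases}
\max\{\Jl,\Je\}&\text{in the subcritical case with }a=b,\\
\max\{\Jl,\Je,n/q\}&\text{in the subcritical case with }a=f,\\
\max\{\Jl,n/q\}&\text{in the critical case},\\
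\Jl&\text{in the supercritical case}.
\end{cases}
\]
\end{definition}

\begin{theorem}\label{main}
Let $s,D,E,F\in\mathbb R$, $\tau\in[0,\infty)$, $p\in(0,\infty)$,
$q\in(0,\infty]$, and $W\in A_{p,\infty}$. All $(D,E,F)$-almost diagonal matrices
are bounded on $\dot a^{s,\tau}_{p,q}(W)$ if and only if
\begin{equation}\label{cond}
E>\frac n2+s+n\widehat\tau,\qquad F>J_W-\frac n2-s,\qquad
\sup_{Q\in\Q}H_0(Q)<\infty,
\end{equation}
and at least one of the following holds:
\begin{enumerate}[\rm(i)]
\item $D>J_W$;
\item the space is supercritical;
\item $q=\infty$, $\tau\in(0,\frac1p)$, $D=J_W>\Je$,
$\sup_{k,Q}2^{-kD}H_k(Q)<\infty$, and every thin family $\G$ satisfies
\begin{equation}\label{pack}
\sup_{j\in\mathbb Z,\,P\in\Q}\frac1{|P|^\tau}\Big\|\sum_{k\ge0}\
\sum_{Q\in\G\cap\Q_{j-k}\cap\Q(P)}2^{-kD}\sigma_k(Q)|Q|^{\tau-\frac1p}\one_Q
\Big\|_{L^p}<\infty.
\end{equation}
\end{enumerate}
The last condition in \eqref{cond} holds automatically if $D>J_W+n\widehat\tau$.
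\end{theorem}

If $\tau=0$, then $\widehat\tau=0$ because $d_1<n$, and $\Je\le\Jl=J_p(W)$. The
theorem then takes the following form.

\begin{corollary}\label{tau0}
All $(D,E,F)$-almost diagonal matrices are bounded on $\dot a^{s,0}_{p,q}(W)$ if
and only if
\[
D>J_W,\qquad E>\frac n2+s,\qquad F>J_W-\frac n2-s,
\]
where $J_W=J_p(W)$ if $a=b$ and $J_W=\max\{J_p(W),n/q\}$ if $a=f$.
\end{corollary}

By Proposition \ref{split}, proving Theorem \ref{main} amounts to computing
$\rho(S)$ and deciding when $[T]<\infty$. The next two subsections do this.

\subsection{Decay across Scales}

If $u$ lives on $\Q_j$, then $\|u\|\le1$ exactly when $\mu:=|u|/\nu$ is admissible
in the definition of $\|\cdot\|_*$. Hence
\begin{equation}\label{test}
\sup_{\|u\|\le1}|(S_ku)_Q|=\sigma_k(Q)\nu_Q,\qquad
\sup_{\|u\|\le1}|((TS^k)^\omega u)_Q|\sim H_k(Q)\nu_Q.
\end{equation}
For $u\ge0$, H\"older's inequality gives
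\begin{equation}\label{holder}
|Q|\,(S_ku)_Q^p\le g_k(Q)^p\sum_{R\in\ch^k(Q)}|R|\,u_R^p.
\end{equation}
Call $u\ge0$ a \emph{$k$-block on $Q$} if it is supported in $\ch^k(Q)$ and
$\|u\|_{LA}=|Q|^\tau$. Every $Q$ carries an \emph{extremal} $k$-block, for which
\eqref{holder} is an equality.

In the next three lemmas the space is subcritical. A family $\G$ is thin if and
only if $\nu\one_\G\in Y$. For $a=b$ this is the definition. For $a=f$ we have
$\tau<1/p$, so $\nu_Q$ grows geometrically with $j_Q$, and all the $\ell^q$
quasi-norms of $\{(\nu\one_{\G\cap\Q(P)})_j(x)\}_j$ are comparable. Subfamilies and
finite unions of thin families are thin, and so is the family of parents of the
cubes of a thin family.

\begin{lemma}\label{ess}
The limit in \eqref{Jp} exists, and
$\Je=\lim_{k\to\infty}\frac1k\log_2g_k^*\ge n/(1\wedge p)$.
\end{lemma}

\begin{proof}
We have $g_{k+l}(Q)\le g_k(Q)\max_{R\in\ch^k(Q)}g_l(R)$. So $\sup_Qg_k(Q)$ is
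submultiplicative in $k$, and by the stability properties above so is $g_k^*$.
This gives both limits.

Fix $P$ and consider the cubes $Q\in\Q(P)$ with $|Q\cap\Omega_P|\ge|Q|/4$. They
make up at least a quarter of each generation, so they do not form a thin family.
For each such $Q$, at least a quarter of the cubes of $\ch^k(Q)$ meet $\Omega_P$.
Lemma \ref{stop}(i) gives
$g_k(Q)\gtrsim2^{kn(1/p+1/p')}=2^{kn/(1\wedge p)}$.
\end{proof}

\begin{lemma}\label{blocks}
Let $k\ge0$ and let $\G$ be a family that is not thin. There is a finite nonempty
$\G'\subset\G$ such that, for all $k$-blocks $u^Q$ on the cubes $Q\in\G'$,
\[
\Big\|\sum_{Q\in\G'}u^Q\Big\|\sim\|\nu\one_{\G'}\|,
\]
with constants independent of $k$ and $\G$. Consequently, $g_k^*\lesssim[S^k]$.
\end{lemma}

\begin{proof}
We first arrange that, for all finite $\G'\subset\G$ and all $P$,
\begin{equation}\label{inside}
\Big\|\sum_{Q\in\G'\cap\Q(P)}u^Q\Big\|_{LA}\sim\|\nu\one_{\G'}\|_P.
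\end{equation}
For $a=b$ this is an identity. Let $a=f$. After passing to a subfamily that is
still not thin, we may assume that all levels in $\G$ are congruent modulo a large
integer $M$. Let $Q(x)$ be the smallest cube of $\G'\cap\Q(P)$ containing $x$. Let
$\phi(x)$ be the value of its block at $x$, and let $\psi(x):=\nu_{Q(x)}$. Both
are zero if there is no such cube.

Since $u^Q\le2^{kn/p}\nu_Q$ and $\tau<1/p$, we can choose $M=M(k)$ so that the
values at $x$ of all the other blocks have $\ell^r$ quasi-norm at most
$2^{-1/p}\psi(x)$. With
$\Sigma:=\sum_{Q\in\G'\cap\Q(P)}|Q|^{\tau p}\sim\|\nu\one_{\G'}\|_P^p$, we get
\[
\|\psi\|_{L^p}^p\le\Sigma,\qquad
\|\phi\|_{L^p}^p\le\Sigma\le\|\phi\|_{L^p}^p+\tfrac12\Sigma.
\]
The pointwise $\ell^q$ quasi-norm of the blocks lies between $\phi$ and
$C(\phi+\psi)$. This proves \eqref{inside}.

The only other blocks that are nonzero on $\Q(P)$ belong to
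$P^{(1)},\dots,P^{(k)}$. They contribute at most $C_k|P|^\tau$. As $\G$ is not
thin, we can choose $\G'$ with $\|\nu\one_{\G'}\|\ge C_k$, and the first claim
follows.

For the second, let $\lambda<g_k^*$, take $\G=\{g_k>\lambda\}$, and use extremal
blocks. Then $S_k\sum_{Q\in\G'}u^Q\ge\lambda\nu\one_{\G'}$, so
$[S^k]\gtrsim\lambda$.
\end{proof}

The next lemma explains why $q$ enters $J_W$ through a maximum: the weight matters
only on the stopping cubes, where the quasi-norm does not depend on $q$.

\begin{lemma}\label{contract}
There are thin families $\G_k$ with the following property. Let $\lambda>\Je$ and
$t\in(0,\infty]$. Let $Z=\ell^tL^p$, or let $Z=L^p\ell^t$ and $\lambda>n/t$. Then,
for all sufficiently large $k$, all $P$, and all $u$,
\[
\|\one_{\Q(P)\setminus\G_k}S_ku\|_Z\le2^{k\lambda}\|\one_{\Q(P)}u\|_Z.
\]
\end{lemma}

\begin{proof}
Let $\G_k$ consist of all $I^{(a)}$ such that $0\le a\le k$ and $g_b(I)>2g_b^*$
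for some $b\le k$. It is thin. For $Z=\ell^tL^p$, use \eqref{holder} and Lemma
\ref{ess}.

Let $Z=L^p\ell^t$, fix $\lambda'\in(\Je\vee\frac nt,\lambda)$, and let $u\ge0$ be
supported in $\Q(P)$. Define $(\Gamma_b)_{I,I'}:=\omega_{I,I'}$ if
$I,I'\in\mathcal F(P)$, $I'\in\ch^b(I)$, and $g_b(I)\le2g_b^*$, and let the other
entries be zero. Lemma \ref{stop}(ii) gives
\[
\one_{\Q(P)\setminus\G_k}S_k\lesssim S^k+\sum_{a+b+c=k}S^a\,\Gamma_b\,S^c.
\]
By \eqref{major} and the disjointness of the sets $\Omega_I$, the quasi-norms of
$Z$ and $\ell^pL^p$ are equivalent on sequences supported in $\mathcal F(P)$.
Hence \eqref{holder} yields
$\|\Gamma_b\|_{Z\to Z}\lesssim g_b^*\lesssim2^{b\lambda'}$. By Lemma \ref{ess},
$\lambda'>n/\min\{1,p,t\}$, so Lemma \ref{basic}(ii) yields
$\|S^a\|_{Z\to Z}\lesssim2^{a\lambda'}$. The whole sum therefore has norm at most
$C(k+1)^C2^{k\lambda'}$, which is below $2^{k\lambda}$ for large $k$.
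\end{proof}

\begin{proposition}\label{radius}
For all parameters, $\rho(S)=J_W$.
\end{proposition}

\begin{proof}
By \eqref{test}, $[S^k]\ge\sup_Q\sigma_k(Q)$. In the supercritical case the two
sides are comparable and we are done. We exclude this case from now on.

\emph{Lower bound.} We have just seen that $\rho(S)\ge\Jl$. In the subcritical
case, Lemma \ref{blocks} gives $\rho(S)\ge\Je$. It remains to show that
$\rho(S)\ge n/q$ when $a=f$, $q<\infty$, and $\tau\le1/p$.

Let $P_0:=[0,1)^n$ and $k,M\ge1$. For $0\le i<M$ and $Q\in\ch^{ik}(P_0)$, choose
one cube $R_Q\in\ch^k(Q)$, which meets $\Omega_{P_0}$ whenever $Q$ does. Let $u$
be the indicator of the family of all $R_Q$. By Lemma \ref{stop}(i),
$(S_ku)_{ik}\gtrsim1$ on $\Omega_{P_0}$ for each $i<M$. Thus
$\|S_ku\|\gtrsim M^{1/q}$.

Give $P\in\Q(P_0)$ its normalized Lebesgue measure. The functions $u_{(i+1)k}$
with $ik\ge j_P$ are independent indicators on $P$, each of mean $2^{-kn}$. At
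most one further level contributes to $\|u\|_P$. Since $|P|^{1/p-\tau}\le1$, and
cubes $P\supset P_0$ give no more than $P_0$, we obtain
\[
\|u\|^p\le\mathbb E(1+\xi_M)^{p/q},
\]
where $\xi_M$ is binomial with parameters $M$ and $2^{-kn}$. Divide by $M^{p/q}$
and let $M\to\infty$. The law of large numbers gives $[S^k]\gtrsim2^{kn/q}$.

\emph{Upper bound.} Let $\lambda>J_W$. We claim that there are $k\ge1$ and a
family $\G$ such that
\[
\nu\one_\G\in Y,\qquad\|\one_{\Q\setminus\G}S_k\|_{Y\to Y}\le2^{k\lambda}.
\]
In the subcritical case this is Lemma \ref{contract}. In the critical case take
$\G=\mathcal B_k$. Then $\nu\one_\G\in Y$ by Lemma \ref{stop}(iii) and
\eqref{crit}. Also $\one_{\Q\setminus\G}S_k\le\Lambda^2S^k$, which has norm at
most $C2^{kn/(1\wedge q)}$ by \eqref{crit} and H\"older's inequality. Lemma
\ref{stop}(i) shows that $\Jl\ge n$, so $\lambda>n/(1\wedge q)$ and any large $k$
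will do.

For $h\ge1$ we have
$S_{hk}\le\one_{\Q\setminus\G}S_kS_{(h-1)k}+\one_\G S_{hk}$. By \eqref{test} and
$\lambda>\Jl$,
\[
[S^{hk}]^r\le2^{k\lambda r}[S^{(h-1)k}]^r+\|\nu\one_\G\|^r\sup_Q\sigma_{hk}(Q)^r
\le2^{k\lambda r}[S^{(h-1)k}]^r+C2^{hk\lambda r}.
\]
Induction gives $[S^{hk}]^r\le(1+Ch)2^{hk\lambda r}$, and hence
$\rho(S)\le\lambda$.
\end{proof}

\subsection{Decay within a Scale}

In this subsection $\tS_k:=2^{-kD}S_k$. We first set up notation for the
borderline case (iii). Let $q=\infty$, $\tau\in(0,\frac1p)$, and $D>\Je$. Let
$Y_1$ be the version of $Y$ with $LA=L^p\ell^1$. Since $\Je\ge n$, Lemma
\ref{contract} provides $\kappa\ge1$ such that
\begin{equation}\label{V}
V:=\one_{\Q\setminus\G_\kappa}\tS_\kappa\quad
\text{has norm at most $\tfrac12$ on both $Y$ and $Y_1$}.
\end{equation}
Put $z:=\nu\one_{\G_\kappa}\in Y$. For a family $\G$ and $j\in\mathbb Z$, let
\[
v^{\G,j}_Q:=2^{-kD}\sigma_k(Q)\nu_Q\quad\text{if }Q\in\G\cap\Q_{j-k},\ k\ge0,
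\]
and let the other entries be zero. Then \eqref{pack} says that
$\sup_j\|v^{\G,j}\|_{Y_1}<\infty$.

\begin{lemma}\label{suff}
If $\sup_QH_0(Q)<\infty$ and one of {\rm(i)--(iii)} in Theorem \ref{main} holds,
then $[T]<\infty$. Also, $[T]<\infty$ whenever $D>J_W+n\widehat\tau$.
\end{lemma}

\begin{proof}
Let $j_Q=j_R$ and let $k\ge0$ be minimal with $R\subset3Q^{(k)}$. Then
$T_{Q,R}\sim2^{-kD}$. Thus $T\lesssim\sum_k2^{-kD}U^kNS^k$, which proves the last
assertion. Case (ii) is immediate from \eqref{test}.

Let $u\ge0$, $\|u\|\le1$, and $P\in\Q$. If $Q\in\ch^h(P)$ and the above $k$
exceeds $h$, then $T_{Q,R}\sim2^{-hD}[1+|x_P-x_R|/\ell(P)]^{-D}$. Treating
$k\le h$ and $k>h$ separately and using \eqref{test}, we obtain
\begin{equation}\label{nearfar}
\one_{\Q(P)}T^\omega u\lesssim\sum_{k\ge0}U_k\one_{\Q(P)}N^\omega\tS_ku
+\nu_P\sum_{h\ge0}2^{-hD}H_h(P)\,U_h\one_{\{P\}}.
\end{equation}
We must bound the $LA$ quasi-norm of the right-hand side by $C|P|^\tau$.

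\emph{Case} (i). By \eqref{test}, $H_k(P)\lesssim H_0(P)[S^k]$. By Lemma
\ref{basic}, the $k$th term of either sum has quasi-norm at most
$C2^{-kD}[S^k]|P|^\tau$. This decays geometrically by Proposition \ref{radius}.

\emph{Case} (iii). Here $\|\cdot\|_{LA}\le\|\cdot\|_{L^p\ell^\infty}$. The second
part of Lemma \ref{basic}(i) handles the second sum in \eqref{nearfar}, because
$2^{-hD}H_h(P)\lesssim1$. For the first sum, iterate
$\tS_k\le V\tS_{k-\kappa}+\one_{\G_\kappa}\tS_k$ to get
\[
\tS_k\le V^{\lfloor k/\kappa\rfloor}\tS_{k\bmod\kappa}
+\sum_{l\ge0,\ i\ge\kappa,\ l\kappa+i=k}V^l\one_{\G_\kappa}\tS_i.
\]
By \eqref{V}, the first term contributes a geometric series in $k$.

For fixed $l$, it remains to estimate
\[
y^l:=\sum_{i\ge\kappa}U_{l\kappa+i}\one_{\Q(P)}N^\omega V^l\one_{\G_\kappa}\tS_iu.
\]
Level $j$ of the $i$th summand depends only on level $j-i$ of
$\one_{\G_\kappa}\tS_iu$. By \eqref{test}, the latter is at most level $j-i$ of
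$v^{\G_\kappa,j}$. Hence
\[
(y^l)_j\le\Big(\sum_{k\ge0}U_k\one_{\Q(P)}N^\omega V^lv^{\G_\kappa,j}\Big)_j.
\]
By Lemma \ref{basic} and \eqref{V}, every $v\in Y_1$ satisfies
\[
\Big\|\sum_{k\ge0}U_k\one_{\Q(P)}N^\omega V^lv\Big\|_{L^p\ell^\infty}
\lesssim2^{-l}|P|^\tau\|v\|_{Y_1}.
\]
If $a=b$, apply this to each $v^{\G_\kappa,j}$ and use \eqref{pack}. If $a=f$,
apply it to $z\in Y_1$; here $v^{\G_\kappa,j}\lesssim z$ for all $j$, because
$\sigma_k\lesssim H_k\lesssim2^{kD}$. In both cases
$\|y^l\|_{LA}\lesssim2^{-l}|P|^\tau$, and we can sum over $l$.
\end{proof}

\begin{lemma}\label{nec}
If $[T]<\infty$, then $\sup_QH_0(Q)<\infty$ and one of {\rm(i)--(iii)} in Theorem
\ref{main} holds.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{test}. We may assume that the space is not
supercritical, so that $J_W\ge n$.

Suppose that $D>0$. For $j_Q=j_R$ we have
$T_{Q,R}\gtrsim\sum_{k:\,R\subset Q^{(k)}}2^{-kD}$. If $Q$ meets
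$\Omega_{Q^{(k)}}$, then $\omega_{Q^{(k)},R}\lesssim\omega_{Q,R}$. Therefore, for
$u\ge0$,
\begin{equation}\label{key}
(T^\omega u)_j\gtrsim\sum_{k\ge0}(\tS_ku)^\Omega_{j-k}\quad\text{pointwise}.
\end{equation}
By \eqref{major}, it follows that $[S^k]\lesssim2^{kD}$, and so $D\ge J_W$. Since
$[T]$ decreases with $D$, this also rules out $D\le0$. It remains to examine
$D=J_W$. Put $\beta:=1\vee p$. We use the elementary inequality
\begin{equation}\label{lower}
\Big(\sum_k\|\phi_k\|_{L^p}^\beta\Big)^{1/\beta}
\le\Big\|\sum_k\phi_k\Big\|_{L^p}\qquad(\phi_k\ge0).
\end{equation}

\emph{Case 1) $q<\infty$.} Let $M\ge1$, and let $u\ge0$ be supported on the levels
of one residue class modulo $M$. Set $v:=\sum_{k=0}^{M-1}\tS_ku$. The summands
occupy different levels. Thus the nonzero functions $v_i^\Omega$ are among the
$(\tS_ku)^\Omega_{j-k}$, with $0\le k<M$ and $j$ in the residue class. Pass from
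$\ell^q$ to $\ell^\beta$ in the index $k$. Then use \eqref{lower} if $a=b$, or
$\ell^1\subset\ell^\beta$ if $a=f$. By \eqref{major} and \eqref{key}, this gives
\[
\|v\|\lesssim M^{(\frac1q-\frac1\beta)_+}\|T^\omega u\|.
\]
On the other hand, $\tS_lv\ge\tS_l\tS_{M-l}u\ge\tS_Mu$ for $1\le l\le M$. So
\eqref{key} gives $(T^\omega v)_{j+l}\gtrsim(\tS_Mu)_j^\Omega$. The levels $j+l$
are all distinct when $j$ runs through the residue class. Hence
\[
M^{\frac1q}\|\tS_Mu\|\lesssim\|T^\omega v\|
\lesssim M^{(\frac1q-\frac1\beta)_+}[T]^2\|u\|.
\]
For a large $M$, we conclude that $\|\tS_Mu\|\le\frac12\|u\|$. This can be
iterated, since $\tS_M$ preserves the residue class. Summing over the $M$ classes,
we get $\|\tS_{hM}\|_{Y\to Y}\le M^{1/r}2^{-h}$. Thus $J_W=\rho(S)<D$.

\emph{Case 2) $q=\infty$ and $\tau=0$.} The matrix $T^\omega$ preserves levels and
is uniformly bounded in $L^p$ on each of them. It is therefore bounded on
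$\ell^pL^p$, and Case 1 gives $D>J_p(W)=J_W$.

\emph{Case 3) $q=\infty$ and $\tau\in(0,\frac1p)$.} We verify the three remaining
requirements of (iii).

First suppose that $D=\Je$. Then $g_M^*\ge2^{MD}$ for every $M$. By Lemma
\ref{blocks}, there is $C_0$ with $g_l^*<C_02^{lD}$ for all $l$. So the family
\[
\G:=\{Q:\ g_M(Q)>2^{MD-1}\text{ and }g_l(Q)\le C_02^{lD}\text{ for all }l\le M\}
\]
is not thin. Let $u^Q$ be an extremal $M$-block on $Q\in\G$. For $0\le k\le M$,
the bound $S_M\le S_{M-k}S_k$ and \eqref{holder} give
\[
2^{MD-1}|Q|^\tau\le\|S_Mu^Q\|_{LA}\le C_02^{(M-k)D}\|S_ku^Q\|_{LA}.
\]
Thus $\|\tS_ku^Q\|_{LA}\gtrsim|Q|^\tau$. By \eqref{key} and \eqref{lower},
$T^\omega u^Q$ dominates $cM^{1/\beta}$ times an $M$-block on $Q$. Lemma
\ref{blocks} now gives $[T]\gtrsim M^{1/\beta}$ for every $M$, a contradiction.
Hence $D>\Je$.

Next, let $Q\in\ch^k(P)$ meet $\Omega_P$ and let $j_R=j_Q$. Then
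\[
T^\omega_{Q,R}\gtrsim2^{-kD}[1+|x_P-x_R|/\ell(P)]^{-D}\omega_{P,R}.
\]
Such cubes $Q$ cover half of $P$. Taking the $L^p(P)$ quasi-norm at this level and
using \eqref{test}, we get $2^{-kD}H_k(P)\lesssim[T]$.

Finally, we prove \eqref{pack}. If $u\ge0$ and $\|u\|\le1$, then
$\tS_\kappa u\le Vu+Cz$. For $k\ge\kappa$, we deduce from \eqref{test} and
\eqref{V} that
\[
2^{-kD}\sigma_k(Q)\nu_Q\le\tfrac12\,2^{-(k-\kappa)D}\sigma_{k-\kappa}(Q)\nu_Q
+C(\tS_{k-\kappa}z)_Q.
\]
Fix a thin $\G$ and a cube $P$, and put
$\Theta_j:=|P|^{-\tau}\|\one_{\Q(P)}v^{\G,j}\|_{L^p\ell^1}$. Insert the last
inequality with $k=j-j_Q$. By \eqref{major} and \eqref{key} at level $j-\kappa$,
the terms containing $z$ contribute at most $C\|T^\omega z\|$. The levels with
$k<\kappa$ contribute at most $C\|\nu\one_\G\|$. Hence
\[
\Theta_j^r\le2^{-r}\Theta_{j-\kappa}^r+C,
\]
with $C$ independent of $j$ and $P$. Since $\Theta_j=0$ for $j<j_P$, the numbers
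$\Theta_j$ are uniformly bounded. This is \eqref{pack}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{split} and \ref{radius} with Lemmas \ref{suff} and
\ref{nec}, and undo the normalization $s=-n/2$.
\end{proof}

\section{Optimal Dimensional Bounds and Comparisons}\label{s5}

\subsection{Bounds in Terms of the Upper and Lower Dimensions}

Given $d_1\in[0,n)$ and $d_2\in[0,\infty)$, let
$\gamma:=n-n(1\wedge p)(\frac1p-\tau)_+$ and
\[
\overline J:=\begin{cases}
n+\frac{d_2}p-n(\tau-\frac1p)&\text{in the supercritical case},\\[2pt]
\max\{n+\frac{d_2}p,\frac nq\}&\text{in the critical case},\\[2pt]
\max\{n+\frac{d_2}p,\frac np\}&\text{if }a=b,\ \tau=\frac1p,\ p\le q<\infty,\\[2pt]
\frac n{1\wedge p}+\frac{d_2}p&\text{in the other subcritical cases with }a=b,\\[2pt]
\max\{\frac n{1\wedge p}+\frac{d_2}p,\frac nq\}&\text{in the subcritical case with }a=f.
\end{cases}
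\]

\begin{theorem}\label{dim}
If
\begin{equation}\label{best}
D>\max\Big\{\overline J,\ \gamma+\frac{d_1+d_2}p\Big\},\qquad
E>\frac n2+s+n\widehat\tau,\qquad F>\overline J-\frac n2-s,
\end{equation}
then all $(D,E,F)$-almost diagonal matrices are bounded on
$\dot a^{s,\tau}_{p,q}(W)$ for every $W\in A_{p,\infty}$ with dimensions $d_1$ and
$d_2$. Conversely, this conclusion implies \eqref{best} with $\ge$ in place of $>$.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} We have $\|\one_{\ch^k(Q)}\|_*\le2^{k\gamma}$. Indeed, an
admissible $\mu$ satisfies $\mu_R\le1$, which settles $\tau\ge1/p$. For
$\tau<1/p$, use $\mu_R\le\mu_R^p$ if $p\le1$ and H\"older's inequality if $p>1$.
Lemma \ref{known}(iii) and a decomposition into dyadic annuli now show that $H_0$
is bounded if $D>\gamma+(d_1+d_2)/p$. The same lemma gives
\[
\Jl\le n\Big(\frac1p-\tau\Big)+\gamma+\frac{d_2}p,\qquad
\Jl\vee\Je\le J_p(W)\le\frac n{1\wedge p}+\frac{d_2}p.
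\]
If $a=b$, $\tau=1/p$, and $p\le q<\infty$, then $\mathcal B_k$ is thin by Lemma
\ref{stop}(iii), so $\Je=n/(1\wedge p)$. Thus $J_W\le\overline J$ in all five
cases, and Theorem \ref{main} applies.

\emph{Construction of a weight.} Fix an integer $M\ge2$ and define $\delta<n$ by
$2^{M\delta}=2^{Mn}-1$. Constants may now depend on $M$. Start from
$\mathcal C_0:=\{[0,1)^n\}$. Obtain $\mathcal C_{i+1}$ by replacing each
$Q\in\mathcal C_i$ by all cubes of $\ch^M(Q)$ but one. Let
$\mathcal C:=\bigcap_i\bigcup_{Q\in\mathcal C_i}\overline Q$, a null set, and let
$\eta:=[1\wedge\dist(\cdot,\mathcal C)]^{d_2}$. Every cube contains a cube of
comparable size that misses $\mathcal C$. Therefore
\[
\fint_Q\eta\sim\sup_Q\eta\sim\big[1\wedge(\ell(Q)+\dist(Q,\mathcal C))\big]^{d_2}.
\]

Choose $\mathcal H\subset\Q$ such that the cubes $5I$, $I\in\mathcal H$, are
disjoint subsets of $[0,1)^n$ and
$\#(\mathcal H\cap\Q_j)\gtrsim2^{jn}/(j\log^2j)$ for all large $j$. This is
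possible by using disjoint slabs of thickness $1/(j\log^2j)$. With
$x_0:=(3,\dots,3)$, define
\[
w_1(x):=\prod_{I\in\mathcal H}\eta\Big(\frac{x-x_I}{\ell(I)}\Big),\qquad
w_2(x):=(1\wedge|x-x_0|)^{-d_1},\qquad W:=w_1w_2I_m.
\]

The factor indexed by $I$ equals $1$ outside $3I$. If a cube $Q$ meets some $3I$
with $\ell(I)>\ell(Q)$, then $Q\subset5I$, and $w_1$ is a rescaled copy of $\eta$
on $Q$. Otherwise, the cubes $I$ with $3I\cap Q\neq\emptyset$ have total measure at
most $C|Q|$. In that case
$|Q\cap\{w_1<\varepsilon\}|\le C|\{\eta<\varepsilon\}||Q|\le|Q|/2$ for a fixed
small $\varepsilon$, so $\fint_Qw_1\sim1$. It follows that, for all cubes
$R\subset Q$,
\[
\fint_Qw_1\sim\sup_Qw_1\lesssim\Big[\frac{\ell(Q)}{\ell(R)}\Big]^{d_2}\fint_Rw_1.
\]
For $\theta\ge1$ with $\theta d_1<n$, we also have
\[
\Big(\fint_Qw_2^\theta\Big)^{1/\theta}\sim\inf_Qw_2
\sim\big[1\wedge(\ell(Q)+\dist(Q,x_0))\big]^{-d_1}.
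\]
Hence $\fint_Qw_1w_2\sim\sup_Qw_1\inf_Qw_2$, and $w_1w_2$ satisfies a reverse
H\"older inequality. So $w_1w_2\in A_\infty$ and $W\in A_{p,\infty}$. By
\eqref{d1}, its dimensions are at most $d_1$ and $d_2$. Cubes shrinking to $x_0$,
or to a point of a copy of $\mathcal C$, show that they equal $d_1$ and $d_2$.

\emph{Necessity.} The bound on $E$ is part of Theorem \ref{main}. Let
$I\in\mathcal H$ and $k=iM$, and let $\mathcal C_i(I)$ be the copy of
$\mathcal C_i$ in $I$. Its $2^{k\delta}$ cubes $R$ satisfy
$\omega_{I,R}\sim2^{kd_2/p}$. If $\tau\ge1/p$, this gives
\[
\Jl\ge n\Big(\frac1p-\tau\Big)+\delta+\frac{d_2}p.
\]
In the last two cases of the definition of $\overline J$, either $\tau<1/p$, or
$\tau=1/p$ and $q_*<p$. Then $\mathcal H$ is not thin, and so
\[
\Je\ge\frac{n+d_2}p+\frac\delta{p'}.
\]
As $M\to\infty$, we have $\delta\to n$. Together with Lemma \ref{ess}, this shows
that $J_W\to\overline J$ in all cases.

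We also have $\|\one_{\mathcal C_i(I)}\|_*\gtrsim2^{k\gamma_M}$ with
$\gamma_M\to\gamma$. If $\tau\ge1/p$, take $\gamma_M=\delta$. Otherwise, let $M$
be so large that $\delta>n\tau p$. If $p\ge1$, then
$\mu:=c2^{k(n\tau-\delta/p)}\one_{\mathcal C_i(I)}$ is admissible for a small $c$,
and it gives $\gamma_M=n\tau+\delta/p'$. If $p<1$, retain only
$\lfloor2^{Mn\tau p}\rfloor$ subcubes at each step of the construction, and let
$\mu:=c$ on the resulting subfamily. This gives $\gamma_M=n\tau p-1/M$.

Now fix $I$ and let $Q\in\Q_{j_I+k}$ contain $x_0$. Then
\[
H_0(Q)\gtrsim2^{k(\gamma_M+\frac{d_1+d_2}p-D)}.
\]
Apply Theorem \ref{main} and let $M\to\infty$. We get
$D\ge\gamma+(d_1+d_2)/p$ and $F\ge\overline J-\frac n2-s$. Outside the
supercritical case we also get $D\ge\overline J$. In the supercritical case this
follows from $\overline J\le\gamma+(d_1+d_2)/p$.
\end{proof}

\subsection{Comparison with Earlier Results}

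\begin{remark}
The bound on $E$ in \cite[Theorem 4.5]{BHYY} is exact for every weight. The bounds
on $D$ and $F$ are not always optimal, even in terms of $d_1$ and $d_2$. If $a=f$,
$\tau<1/p$, and $q<1\wedge p$, then \eqref{best} replaces the sum
$\frac nq+\frac{d_2}p$ in \eqref{old} by
$\max\{\frac nq,\frac n{1\wedge p}+\frac{d_2}p\}$. If $p<1$, $\tau<1/p$, and
$\widehat\tau>0$, then the bound on $D$ in \eqref{best} is strictly smaller than
the one in \eqref{old}, for both $a=b$ and $a=f$.
\end{remark}

\begin{remark}
Suppose that $\|A_QW^{-1/p}\|$ is bounded in $L^t(Q,dx/|Q|)$, uniformly in $Q$,
for some $t\in(0,\infty]$. Lemma \ref{known}(i) and Jensen's inequality give
$\|\{\omega_{Q,R}\}_{R\in\ch^k(Q)}\|_{\ell^t}\lesssim2^{kn/t}$, and hence
\[
\frac n{1\wedge p}\le J_p(W)\le\frac np+\frac n{t\wedge p'}.
\]
For $W\in A_p$ one can take $t=p'$. Corollary \ref{tau0} then shows that the
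Frazier--Jawerth conditions \eqref{FJ} are necessary and sufficient for every
$W\in A_p$. This includes the range $q<1\wedge p$ left open in \cite{II}. For a
scalar weight in $A_\varrho$ one can take $t=p/(\varrho-1)$. This recovers the
sufficient index $\max\{n,n\varrho/p,n/q\}$ of Bownik and Ho
\cite[Theorem 4.1]{BH} in the isotropic case.

Neither earlier index is exact in general. Let $p>1$, $n\ge2$, and
$W(x)=|x_1|^dI_m$ with $d>p-1$. Up to a constant, $g_k(Q)$ is largest when $Q$
touches $\{x_1=0\}$. Then the numbers $\omega_{Q,R}$ are comparable to
$(2^k/i)^{d/p}$, $1\le i\le2^k$, each repeated $2^{k(n-1)}$ times. Thus
\[
J_p(W)=n+\frac{d+1-p}p.
\]
This is smaller than both the index $n+d/p$ of \cite{BHYY} and the index
$n(d+1)/p$ of \cite{BH}.
\end{remark}

\begin{remark}
The inhomogeneous spaces $a^{s,\tau}_{p,q}(W)$ of \cite{BHYY} consist of the
sequences supported on cubes with $\ell(Q)\le1$. Extending matrices by zero shows
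that the conditions of Theorems \ref{main} and \ref{dim} are sufficient there as
well. The necessity statements are proved here for the homogeneous spaces only.
\end{remark}

\end{document}
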